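# QUASI-MAXIMUM-LIKELIHOOD ESTIMATION IN BILINEAR TIME SERIES: CONVERGENCE FASTER THAN ANY POWER OF THE SAMPLE SIZE

Claude

*Autonomous unpublished manuscript*

The Gaussian quasi-maximum-likelihood estimator (QMLE) of a bilinear time series was shown to be consistent in 1981, but its rate of convergence and limit law have remained open. We study this question for the model $X_t=\mu+\sum_{i=1}^pa_iX_{t-i}+(c+\sum_{i=1}^pb_iX_{t-i})Z_{t-1}+Z_t$, with $b_1\ne0$ and Gaussian or more general unbounded noise. Treating the residuals as the solution of a contractive stochastic recurrence equation, we prove that the error is at most $\exp\{-(\kappa+o(1))(\log n)^2\}$ in all directions of the parameter space but one. We identify $\kappa$ and show that no estimator improves on it, except on a Lebesgue null set of parameters. The remaining direction is absent from the classical model without intercept. When it is present, it produces a normal limit of rank one at rate $\sqrt n$.

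**1. Introduction.** Bilinear processes are among the oldest nonlinear time series models; see Granger and Andersen [7] and Subba Rao [17]. We consider

$$X_t=\mu+\sum_{i=1}^pa_iX_{t-i}+\Big(c+\sum_{i=1}^pb_iX_{t-i}\Big)Z_{t-1}+Z_t,\qquad t\in\mathbb Z,\tag{1.1}$$

where $(Z_t)$ is i.i.d. The case $\mu=c=0$ is Subba Rao's $\mathrm{BL}(p,0,p,1)$ model. The standard way to fit (1.1) is to reconstruct the noise recursively and minimize the sum of squared residuals. This least squares estimator is the Gaussian QMLE.

Quinn [15] studied stationarity and invertibility of simple bilinear models. Pham and Tran [14] proved strong consistency of a least squares estimator in the first-order model, and Guégan and Pham [8] treated diagonal models. Other estimators were then developed, among them those of Kim, Billard and Basawa [9] and Grahn [6]. Ling, Peng and Zhu [11] describe the limit of the least squares estimator as unknown, and construct a different, $\sqrt n$-consistent estimator for a special model. Brunner and Hess [4] observed numerically that the likelihood can have a narrow spike at the true parameter. We know of no earlier result on the rate of the QMLE for unbounded noise.

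Our starting point is the method of Straumann and Mikosch [16] for conditionally heteroscedastic models. They regard the reconstruction of the unobserved quantity as a stochastic recurrence equation (SRE) in a space of functions of the parameter. Contraction on average makes the initial value irrelevant and supplies stationary versions of the recursion and its derivatives. This idea carries over to (1.1), but the stationary derivative turns out to have no moment of any positive order.

The reason is visible in the model $X_t=b^\circ X_{t-1}Z_{t-1}+Z_t$. The error $\delta_t$ of the residual computed with a trial value $b$ satisfies

$$\delta_{t+1}=-bX_t\,\delta_t-(b-b^\circ)X_tZ_t .$$

If $\mathbb E\log|bX_0|<0$, this SRE contracts on average. However, a run of $N$ moderately large innovations has probability about $e^{-CN}$, so a sample of size $n$ contains runs with $N$ of order $\log n$. During such a run $|X_t|$ grows geometrically, and the product of the coefficients $|bX_t|$ reaches $e^{C'N^2}$. The residuals at the QMLE are $O(\sqrt n)$. This suggests that $|\hat b_n-b^\circ|$ is at most $e^{-C''(\log n)^2}$.

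We prove this for every order $p$ and find the best constant. For $p=1$, put

$$J=-\int_0^\alpha\log\mathbb E|a^\circ+b^\circ Z_0|^s\,ds,\qquad\text{where }\alpha>0\text{ solves }\mathbb E|a^\circ+b^\circ Z_0|^\alpha=1 .$$

Here $\alpha$ is the Kesten tail index of the process; compare [1]. For Gaussian noise and almost every admissible parameter, our results give

$$\frac{\log|\hat b_n-b^\circ|}{(\log n)^2}\xrightarrow{\text{a.s.}}-\frac1{4J}.$$

The constant comes from the area under an excursion of a random walk. The stretched exponential tail of this area is known; see [2, 5, 13]. We prove the versions needed here, including one for products of random matrices.

Section 2 contains auxiliary results. Section 3 treats stationarity and invertibility, and Section 4 consistency. The rate of the QMLE is derived in Section 5 and its optimality in Section 6. Section 7 gives the limit distribution, and Section 8 an example and the cases left open.

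**2. Preliminaries.**

2.1. *Notation.* We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_{\mathcal U}$ for the supremum norm on a set $\mathcal U$. The first unit vector is $\mathbf e_1$, and $\mathcal F_t=\sigma(Z_k:k\le t)$. The letter $C$ denotes finite constants that may change from line to line. A sequence tends to zero *e.a.s.* if it is a.s. $O(\lambda^t)$ for some $\lambda<1$.

2.2. *Stochastic recurrence equations.* We use the linear case of a theorem of Bougerol [3]; see Theorem 2.8 in [16].

THEOREM 2.1. *Let $((A_t,B_t))$ be stationary ergodic, where $A_t$ is a bounded linear operator on a separable Banach space and $B_t$ is an element of that space. Suppose that $\log^+\|A_0\|$ and $\log^+\|B_0\|$ are integrable and that $\mathbb E\log\|A_k\cdots A_1\|<0$ for some $k$. Then $Y_t=A_tY_{t-1}+B_t$ has a unique stationary solution, namely $Y_t=\sum_{j\ge0}A_t\cdots A_{t-j+1}B_{t-j}$. It is ergodic, and its distance from any other solution tends to zero e.a.s.*

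We also use Lemma 2.1 of [16]: if $\xi_t\to0$ e.a.s. and the $v_t$ are identically distributed with $\mathbb E\log^+|v_0|<\infty$, then $\sum_t|\xi_tv_t|<\infty$ a.s.

2.3. *The area under a reflected random walk.* The truncation in the next proof is classical for stretched exponential tails [12].

LEMMA 2.2. *Let $(\xi_t)$ be i.i.d. and real. Suppose that $\Psi(s)=\log\mathbb Ee^{s\xi_0}$ is finite on $[0,\alpha]$ and that $\tilde J=-\int_0^\alpha\Psi>0$. Put $Q_t=\sup_{j\ge0}(\xi_t+\dots+\xi_{t-j+1})$. Let $\gamma>0$ and $0<\vartheta<2\sqrt{\tilde J}$. Then, for all large $h$,*

$$\mathbb P\Big(\sum_{t=1}^N(Q_t-h)^+>\gamma N+y\Big)\le C(N+y)e^{-\vartheta\sqrt y},\qquad N\ge1,\ y\ge0 .$$

PROOF. Let $W_j=\xi_1+\dots+\xi_j$. Since $\Psi$ takes a negative value, $\mathbb P(W_j>0)$ decays geometrically. Let $\tau$ be the first $j\ge1$ with $W_j\le0$, and put $\mathcal A=\sum_{j<\tau}W_j$ and $\mathcal A^h=\sum_{j<\tau}(W_j-h)^+$.

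The convex function $\Psi$ has bounded variation on $[0,\alpha]$. Chernoff's inequality with exponent $\alpha/k$ therefore gives

$$\mathbb P(W_1+\dots+W_k>y)\le\exp\Big(-\frac{\alpha y}k+\sum_{i=1}^k\Psi(\alpha i/k)\Big)\le C\exp\Big(-\frac{\alpha y}k-\frac{k\tilde J}\alpha\Big).$$

Fix $\vartheta<\vartheta_1<\vartheta_2<2\sqrt{\tilde J}$. Summing over $k$ and using the arithmetic–geometric mean inequality, we obtain $\mathbb P(\mathcal A>y)\le Ce^{-\vartheta_2\sqrt y}$. By dominated convergence, $\mathbb E[\mathcal A^he^{\vartheta_1\sqrt{\mathcal A}}]\le\gamma$ for large $h$. With $\lambda=\vartheta_1/\sqrt y$ it follows that

$$\mathbb Ee^{\lambda\min(\mathcal A^h,y)}\le1+\lambda\,\mathbb E[\mathcal A^he^{\vartheta_1\sqrt{\mathcal A}}]\le e^{\lambda\gamma}.$$

Hence a sum of $N$ independent copies of $\mathcal A^h$ exceeds $\gamma N+y$ with probability at most $N\mathbb P(\mathcal A>y)+e^{-\lambda y}\le CNe^{-\vartheta_1\sqrt y}$.

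Finally, let $j=\lceil y^{2/3}\rceil$. Outside an event of probability $Ce^{-j/C}$, the process $Q_t=(Q_{t-1}+\xi_t)^+$ agrees for $t\ge0$ with the same recursion started from zero at time $-j$. The latter begins at most $N+j$ excursions before time $N$, and these are i.i.d. Apply the preceding bound with $N+j$ and $y-\gamma j$. □

**3. The model: stationarity and invertibility.** Write $\theta=(\mu,a,c,b)\in\mathbb R^{2p+2}$ and $\mathbf X_t=(X_t,\dots,X_{t-p+1})^T$. The true parameter is $\theta_0=(\mu^\circ,a^\circ,c^\circ,b^\circ)$. Let $A$ be the $p\times p$ companion matrix with first row $a^\circ$ and ones on the subdiagonal, and put $A_t=A+Z_t\mathbf e_1(b^\circ)^T$. We assume throughout:

M.1 $\mathbb EZ_0=0$, $\sigma^2=\mathbb EZ_0^2<\infty$, and $Z_0$ has a positive, bounded, continuous density $f$.

M.2 $b_1^\circ\ne0$, and the top Lyapunov exponent of $(A_t)$ is negative.

3.1. *The stationary solution.* Put $U_t=X_{t+1}-Z_{t+1}$ and $S_t=(U_t,X_t,\dots,X_{t-p+2})^T$. Equation (1.1) is equivalent to

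$$\mathbf X_t=S_{t-1}+Z_t\mathbf e_1,\qquad S_t=A_tS_{t-1}+B_t,\tag{3.1}$$

where $B_t=Z_tA_t\mathbf e_1+(\mu^\circ+c^\circ Z_t)\mathbf e_1$. Note that $|B_t|\le C(1+Z_t^2)$. Theorem 2.1 yields a stationary ergodic solution with $S_t$ measurable with respect to $\mathcal F_t$. The data come from this solution.

By submultiplicativity we may define

$$\Lambda(s)=\lim_{k\to\infty}\frac1k\log\mathbb E\|A_k\cdots A_1\|^s,\qquad\alpha=\sup\{s:\Lambda(s)<0\},\qquad J=-\int_0^\alpha\Lambda(s)\,ds .$$

For $p=1$, $\Lambda(s)=\log\mathbb E|a^\circ+b^\circ Z_0|^s$.

LEMMA 3.1. (i) *The function $\Lambda$ is convex, $\Lambda(s)\ge-Cs$, and $\alpha,J\in(0,\infty)$.*

(ii) *$\mathbb E|S_0|^s<\infty$ for some $s>0$.*

(iii) *The vectors $S_0$ and $(\mathbf X_0,Z_0)$ have Lebesgue densities.*

PROOF. Convexity is clear. Choose $k$ with $\mathbb E\log\|A_k\cdots A_1\|<0$. Then $\mathbb E\|A_k\cdots A_1\|^s<1$ for small $s>0$. This gives $\alpha>0$ and, through the series for $S_0$, statement (ii).

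For $x\in\mathbb R^p$ put $x_0=x$, $x_j=A_jx_{j-1}$ and $y_j=b^\circ\cdot x_j$. Then

$$y_j=b^\circ\cdot Ax_{j-1}+b_1^\circ Z_jy_{j-1}.\tag{3.2}$$

Taking $x=\mathbf e_1$ shows that $\Lambda(s)\ge\log\inf_u\mathbb E|u+b_1^\circ Z_0|^s$. The right-hand side is at least $-Cs$, by Jensen's inequality and the boundedness of $f$. It is also at least $s\log2-C$, because $Z_0$ charges two intervals at distance $4/|b_1^\circ|$. This proves (i).

Given $\mathcal F_0$, the map $(Z_1,\dots,Z_p)\mapsto(X_1,\dots,X_p)$ is triangular with unit Jacobian, so $(X_1,\dots,X_p)$ has a conditional density. By induction, $U_p$ is a polynomial in these variables whose part of highest degree is $\pm X_1\prod_{i=1}^p(b_1^\circ X_i+\dots+b_i^\circ X_1)$. For almost every $(X_2,\dots,X_p)$ it is therefore nonconstant in $X_1$. Thus $S_p$ has a density, and (3.1) gives the rest of (iii). □

3.2. *Invertibility and the residual functions.* Given $X_{-p+1},\dots,X_n$ and an arbitrary constant $\hat\varepsilon_0$, the residuals are

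$$\hat\varepsilon_{t+1}(\theta)=X_{t+1}-\mu-a\cdot\mathbf X_t+g_t(\theta)\hat\varepsilon_t(\theta),\qquad g_t(\theta)=-(c+b\cdot\mathbf X_t).\tag{3.3}$$

The *invertibility region* is $\mathcal I=\{\theta:\mathbb E\log|g_0(\theta)|<0\}$. Put

$$r_t=(1,\mathbf X_t,Z_t,Z_t\mathbf X_t),\qquad v(\theta)=(1+c,b,0,0).$$

As in [18], we pass from contraction at a point to contraction on a ball. Let $\theta_*\in\mathcal I$ and $\bar g_t=|g_t(\theta_*)|+\rho(1+|\mathbf X_t|)$. By monotone convergence, $\mathbb E\log\bar g_0<0$ for small $\rho>0$. On the closed ball $\mathcal U$ with centre $\theta_*$ and radius $\rho$ we have $\|g_t\|_{\mathcal U}\le\bar g_t$.

PROPOSITION 3.2. *The SRE $D_{t+1}=g_tD_t+r_t$ has a unique stationary solution in $\mathbb C(\mathcal U,\mathbb R^{2p+2})$. It is ergodic, $D_t$ is $\mathcal F_{t-1}$-measurable, and*

$$\|D_t\|_{\mathcal U}\le\bar D_t:=\sum_{k\ge1}|r_{t-k}|\prod_{i=1}^{k-1}\bar g_{t-i}<\infty\quad\text{a.s.}$$

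*The functions*

$$\varepsilon_t(\theta)=Z_t-(\theta-\theta_0)\cdot D_t(\theta)\tag{3.4}$$

*satisfy $\|\hat\varepsilon_t-\varepsilon_t\|_{\mathcal U}\to0$ e.a.s. Moreover, $v(\theta)\cdot D_t(\theta)=1$.*

PROOF. The first assertions follow from Theorem 2.1. Subtracting (1.1) at $\theta_0$ from (3.3) gives

$$\hat\varepsilon_{t+1}-Z_{t+1}=g_t(\hat\varepsilon_t-Z_t)-(\theta-\theta_0)\cdot r_t .\tag{3.5}$$

The functions (3.4) obey the same recursion. Hence $\hat\varepsilon_t-\varepsilon_t=g_0\cdots g_{t-1}(\hat\varepsilon_0-\varepsilon_0)$, which tends to zero e.a.s. Finally, $v\cdot r_t=1-g_t$, so the series for $v\cdot D_t$ telescopes to 1. □

Thus moving $\theta$ along $v(\theta)$ only shifts all stationary residuals by a constant. To separate this direction from the others, put, for $b_1\ne0$,

$$m(\theta)=\frac{a_1-a_1^\circ}{b_1},\qquad w(\theta)=\theta-\theta_0-m(\theta)v(\theta).$$

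The $a_1$-coordinate of $w(\theta)$ is zero, and its last $p+1$ coordinates are $(c-c^\circ,b-b^\circ)$. Consequently,

$$\varepsilon_t(\theta)=Z_t-m(\theta)-w(\theta)\cdot D_t(\theta),\tag{3.6}$$

$$|\theta-\theta_0-m(\theta)v(\theta_0)|\le(1+|m(\theta)|)\,|w(\theta)| .\tag{3.7}$$

**4. Consistency of the QMLE.** The QMLE $\hat\theta_n$ is a measurable minimizer of $\hat L_n(\theta)=\sum_{t=1}^n\hat\varepsilon_t(\theta)^2$ over a set $K$ with the following property.

M.3 $K$ is compact and $\theta_0\in K\subset\mathcal I$.

The set $K$ may have empty interior, so submodels are included. The next result is a version of the consistency theorem of [14]. We prove it by Wald's method, as in Section 4 of [16].

THEOREM 4.1. *Under* M.1–M.3, *$\hat\theta_n\to\theta_0$ a.s.*

PROOF. Let $L_n=\sum_{t\le n}\varepsilon_t^2$. Cover $K$ by finitely many balls as in Proposition 3.2. The triangle inequality in $\ell^2$ gives

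$$\sup_n\|\hat L_n^{1/2}-L_n^{1/2}\|_K<\infty\quad\text{a.s.}\tag{4.1}$$

By independence, $\mathbb E\varepsilon_0(\theta)^2=\sigma^2+\mathbb E((\theta-\theta_0)\cdot D_0(\theta))^2$, possibly infinite. If the last term vanishes, the SRE for $D_t$ gives $(\theta-\theta_0)\cdot r_0=0$ a.s. Then $\theta=\theta_0$ by Lemma 3.1(iii).

By continuity and monotone convergence, each $\theta\in K\setminus\{\theta_0\}$ therefore has a neighbourhood $\mathcal V$ with $\mathbb E\inf_{\mathcal V}\varepsilon_0^2>\sigma^2$. The ergodic theorem gives $\liminf_n\inf_{\mathcal V}L_n/n>\sigma^2$, whereas $L_n(\theta_0)/n\to\sigma^2$. Compactness and (4.1) finish the proof. □

**5. The rate of convergence of the QMLE.** For the best constant we need two more conditions.

R.1 $\mathbb E|Z_0|^{2\alpha}<\infty$.

R.2 The polynomials $z^p-\sum_ia_i^\circ z^{p-i}$ and $\sum_ib_i^\circ z^{p-i}$ have no common zero.

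Condition R.1 holds for Gaussian noise, and R.2 is automatic for $p=1$. Under R.1, $\Lambda$ is finite on $[0,2\alpha]$, vanishes at $\alpha$ and is positive beyond $\alpha$.

THEOREM 5.1. *Under* M.1–M.3 *there is $\kappa>0$ such that, almost surely, for all large $n$,*

$$|w(\hat\theta_n)|\le\exp\{-\kappa(\log n)^2\}.\tag{5.1}$$

*If* R.1 *and* R.2 *also hold, this is true for every $\kappa<1/(4J)$.*

*In particular, the bound holds for $|\hat b_n-b^\circ|$ and $|\hat c_n-c^\circ|$. If $K\subset\{\mu=c=0\}$, it holds for $|\hat\theta_n-\theta_0|$.*

We first construct runs along which $|g_t|$ is large. We then show that such runs amplify every direction $w$. From now on, $\mathcal U$, $\bar g_t$ and $\bar D_t$ refer to a ball centred at $\theta_0$.

5.1. *Runs of large observations.* For a unit vector $x$, let $x_j$ and $y_j$ be as in (3.2). That equation shows that $y_{j-1}\ne0$ implies $y_j\ne0$ a.s. We repeatedly use the following consequence of Dini's theorem: if $F$ is continuous and $F(x,Z_1,\dots,Z_k)\ne0$ a.s. for each $x$ in a compact set, then $\mathbb P(|F|\le\epsilon)\to0$ as $\epsilon\to0$, uniformly in $x$.

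Under R.2, $y_p\ne0$ a.s. for every unit $x$. Indeed, the subspace $\{x:b^\circ\cdot A^jx=0\text{ for }0\le j<p\}$ is invariant under $A$. The eigenvectors of $A$ are multiples of $(z^{p-1},\dots,z,1)^T$, so R.2 forces this subspace to be trivial. If $j<p$ is the first index with $b^\circ\cdot A^jx\ne0$, then $x_j=A^jx$. Hence $y_j\ne0$, and so $y_p\ne0$ a.s.

Fix $0<c_0\le|b_1^\circ|/4$. Under R.2, take it so small that

$$\mathbb P\big(|y_p|\ge2c_0(1+|x_p|)\big)\ge\tfrac12\qquad\text{for all unit }x.\tag{5.2}$$

Define the cones $\mathcal C_i=\{x\ne0:|b^\circ\cdot x|\ge i\,c_0|x|\}$, $i=1,2$. Call a pair $(\nu,I)$ *attainable* if there are $k$ and $M$ such that, for every unit $x\in\mathcal C_1$, the event

$$|Z_j|\le M\text{ and }|y_{j-1}|\ge1/M\ \ (1\le j\le k),\qquad x_k\in\mathcal C_2,\qquad|x_k|\ge2e^{k\nu}\tag{5.3}$$

has probability at least $e^{-kI}$. We call (5.3) a *successful block*.

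LEMMA 5.2. (i) *The pair $(1,I)$ is attainable for some $I<\infty$.*

(ii) *Assume* R.1 *and* R.2. *Suppose that $\Lambda$ is differentiable at $s\in(0,2\alpha)$, and put $I(s)=s\Lambda'(s)-\Lambda(s)$. Then $(\Lambda'(s)-\eta,\,I(s)+\eta)$ is attainable for every $\eta>0$.*

PROOF. (i) We have $x_1=Ax+Z_1y_0\mathbf e_1$ and $|y_0|\ge c_0$. If $M$ is large and $Z_1\in[M-1,M]$, then $x_1$ is long and nearly parallel to $\mathbf e_1$. Thus (5.3) holds with $k=\nu=1$.

(ii) We use a block of length $k+2p$. Let $\Pi=A_{p+k}\cdots A_{p+1}$ be its middle part. Under the law with density proportional to $\|\Pi\|^s$, the cumulant generating function of $\log\|\Pi\|$ at a small argument $t$ is $k(\Lambda(s+t)-\Lambda(s))+o(k)$. By Chernoff's inequality, $k^{-1}\log\|\Pi\|\to\Lambda'(s)$ in probability under this law. Undoing the change of measure gives, for large $k$,

$$\mathbb P\big(\|\Pi\|\ge e^{k(\Lambda'(s)-\eta/2)}\big)\ge e^{-k(I(s)+\eta/2)}.$$

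For unit $x\in\mathcal C_1$, all $y_j$ are a.s. nonzero. The coordinates of $x_p$ are the variables $a^\circ\cdot x_{j-1}+Z_jy_{j-1}$, $j\le p$, so $x_p$ has a density. Hence there is $\epsilon>0$ with $\mathbb P(|u\cdot x_p|\ge\epsilon)\ge1/2$ for all such $x$ and all unit vectors $u$. Taking for $u$ a top right singular vector of $\Pi$, we get $|x_{p+k}|\ge\epsilon\|\Pi\|$ with probability at least $1/2$, given $\Pi$.

Now apply (5.2) to the last $p$ steps. With probability at least $\frac14e^{-k(I(s)+\eta/2)}$,

$$x_{k+2p}\in\mathcal C_2\qquad\text{and}\qquad|x_{k+2p}|\ge C^{-1}e^{k(\Lambda'(s)-\eta/2)},$$

where $C$ does not depend on $k$. For large $k$, this probability is at least twice the required one, and the norm is at least the required one. Fix such a $k$. Then choose $M$ so large that the conditions involving $M$ fail with at most half of this probability, uniformly in $x$. □

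LEMMA 5.3. *There are positive constants $\kappa,\eta,L,C_1$, integers $N_n=O(\log n)$ and a neighbourhood of $\theta_0$ with the following property for all large $n$. On the event $\{S_0\in\mathcal C_1,\ |S_0|\ge L\}$, with conditional probability at least $n^{-1+\eta}$ given $\mathcal F_0$, all $\theta$ in the neighbourhood satisfy*

$$|g_j(\theta)|\ge2,\quad|r_j|\le C_1|g_j(\theta)|\quad(1\le j\le N_n),\qquad\prod_{j=1}^{N_n}|g_j(\theta)|\ge e^{\kappa(\log n)^2}.\tag{5.4}$$

*Under* R.1 *and* R.2, *any $\kappa<1/(4J)$ can be taken.*

PROOF. Suppose that $S_0\in\mathcal C_1$ and that a block is successful for $x=S_0/|S_0|$. By (3.1), $S_j$ differs from $|S_0|x_j$ by a bounded amount for $j\le k$. Hence, if $|S_0|$ exceeds some constant and $\theta$ is close enough to $\theta_0$,

$$S_k\in\mathcal C_1,\qquad|S_k|\ge e^{k\nu}|S_0|,\qquad|g_j(\theta)|\ge\frac{|S_0|}{2M},\qquad|r_j|\le C|S_0|\quad(1\le j\le k).\tag{5.5}$$

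Take finitely many attainable pairs $(\nu_i,I_i)$, with block lengths $k_i$, and weights $u_i>0$ summing to 1. Let $\omega$ be the continuous function on $[0,1]$ with $\omega(0)=0$ and slope $\nu_i$ on the $i$th of consecutive intervals of lengths $u_i$. Suppose that $\omega\ge0$, and put $\bar I=\sum_iu_iI_i$.

Run $\lfloor u_iN/k_i\rfloor$ blocks of type $i$, for $i=1,2,\dots$ in turn. Their total length is $N-O(1)$. As long as they succeed, (5.5) shows that the state at the start of the block containing time $j$ has norm at least $C^{-1}|S_0|e^{N\omega(j/N)}$. If $L$ is large, (5.5) thus remains applicable throughout.

All blocks succeed with conditional probability at least $e^{-N\bar I}$. In that case the first two inequalities in (5.4) hold, and

$$\sum_j\log|g_j(\theta)|\ge N^2\int_0^1\omega-O(N).$$

With $N=\lfloor(1-\eta)(\log n)/\bar I\rfloor$ and $\eta$ small, we obtain every $\kappa<\bar I^{-2}\int_0^1\omega$. Lemma 5.2(i) now gives some $\kappa>0$.

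Assume R.1 and R.2. Take $0=s_0<s_1<\dots<s_q$, where $s_q\in(\alpha,2\alpha)$ and $\Lambda$ is differentiable at $s_1,\dots,s_q$. Use the pairs of Lemma 5.2(ii) at $s_q,\dots,s_1$, in this order, with weights $(s_i-s_{i-1})/s_q$ and tolerance $\eta'$. Then $\omega$ is concave and $\omega(1)\ge\Lambda(s_q)/s_q-\eta'$. So $\omega\ge0$ for small $\eta'$.

Let $s_q\downarrow\alpha$, and let the mesh and $\eta'$ tend to zero. Since $\Lambda'$ is monotone and bounded on the relevant range, $\omega(u)\to-\Lambda(\alpha(1-u))/\alpha$ uniformly. Therefore

$$\int_0^1\omega\to\frac J{\alpha^2},\qquad\bar I\to\frac1\alpha\int_0^\alpha(s\Lambda'(s)-\Lambda(s))\,ds=\frac{2J}\alpha .$$

The ratio $\bar I^{-2}\int\omega$ tends to $1/(4J)$. □

5.2. *Growth of $D_t$ in all directions.* Let $\mathcal W$ be the space of vectors in $\mathbb R^{2p+2}$ whose $a_1$-coordinate is zero.

PROPOSITION 5.4. *Assume $\theta_0\in\mathcal I$, and let $\kappa$ be as in Lemma 5.3. There are $\delta>0$ and a neighbourhood $\mathcal V$ of $\theta_0$ such that, almost surely, for all large $n$,*

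$$\max_{1\le t\le n}|w\cdot D_t(\theta)|\ge\delta|w|\,e^{\kappa(\log n)^2}\qquad\text{for all }w\in\mathcal W\text{ and }\theta\in\mathcal V .$$

PROOF. We precede a run by two steps. The first nearly annihilates $g_t$ and so erases the past. The second starts the run.

(i) *A basis.* For $s\in\mathbb R^p$ put $z=z(s)=-(c^\circ+b^\circ\cdot s)/b_1^\circ$ and $(x^1,\dots,x^p)^T=s+z\mathbf e_1$. The map $s\mapsto(z,x^2,\dots,x^p)$ is an affine bijection, and $x^1$ is an affine function of $x^2,\dots,x^p$. For $\varsigma=\pm1$ define the vector

$$\Phi(s,\varsigma)=\Big(1;\ x^2,\dots,x^p;\ z-\frac1{b_1^\circ};\ -\frac\varsigma{b_1^\circ};\ \Big(zx^i-\frac{x^{i-1}}{b_1^\circ}\Big)_{i=2}^p\Big)\in\mathbb R^{2p+1}.$$

Its coordinates correspond to $\mu$; $a_2,\dots,a_p$; $c$; $b_1$; $b_2,\dots,b_p$.

Suppose that $u\cdot\Phi(s,\varsigma)=0$ for both signs and all $s$ in the support of $S_0$. By Lemma 3.1(iii), this is a polynomial identity. Changing the sign shows that the $b_1$-coordinate of $u$ is zero. The coefficient of $z$ shows the same for $c,b_2,\dots,b_p$. The remaining terms then give $u=0$.

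Hence there are $2p+1$ pairs $(s_i,\varsigma_i)$, with $s_i$ in the support, such that the vectors $\Phi_i=\Phi(s_i,\varsigma_i)$ form a basis. Choose $\delta>0$ so small that

$$|F_i^*-\Phi_i|\le\delta\ \text{ for all }i\qquad\Longrightarrow\qquad\max_i|u\cdot F_i^*|\ge\delta|u|\ \text{ for all }u .\tag{5.6}$$

(ii) *A trial of type $i$.* The constants $\Gamma,\delta_1,C_2,\delta_2$ will be chosen in this order, with $\delta_2\le\delta_1\le\min(1,\rho)$. Let

$$E_t^i=\{|S_{t-1}-s_i|\le\delta_1,\ \bar D_t\le C_2\}\in\mathcal F_{t-1}.$$

Write $N=N_n$. On $E^i_0$, call the trial at time 0 successful if

$$|Z_0-z(S_{-1})|\le\delta_2,\qquad|Z_1-\varsigma_i\Gamma|\le1,$$

and the event (5.4) occurs for the times $2,\dots,N+1$. The first two conditions give $U_1=b_1^\circ\Gamma^2+O(\Gamma)$, while the other coordinates of $S_1$ are $O(\Gamma)$. For large $\Gamma$, therefore, $S_1\in\mathcal C_1$ and $|S_1|\ge L$. By Lemma 5.3 and M.1, the conditional probability of success given $\mathcal F_{-1}$ is at least $C^{-1}n^{-1+\eta}$.

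Suppose that the trial succeeds and that $|\theta-\theta_0|\le\delta_2$. The SRE gives

$$D_{N+2}=g_1\cdots g_{N+1}\,F,\qquad F=g_0D_0+r_0+\frac{r_1}{g_1}+\sum_{j=2}^{N+1}\frac{r_j}{g_1\cdots g_j}.$$

Here $g_0=O(\delta_2)$, so $g_0D_0=O(\delta_2C_2)$. Also $X_1=\varsigma_i\Gamma+O(1)$ and $g_1=-b_1\varsigma_i\Gamma+O(1)$. By (5.4), the last sum is $O(1/\Gamma)$.

Let $F^*$ be obtained from $F$ by deleting the $a_1$-coordinate and dividing the $b_1$-coordinate by $\Gamma$. Inserting the expressions for $r_0$ and $r_1$, we find

$$F^*=\Phi_i+O(1/\Gamma+\delta_1+\delta_2C_2).$$

The implied constant does not depend on $n$, $\theta$ or the four constants. Choose $\Gamma$ large and $\delta_1$ small. Next choose $C_2\ge1$ with $\mathbb P(E_0^i)>0$ for all $i$, and finally $\delta_2$ small. Then $|F^*-\Phi_i|\le\delta$ and $|g_1\cdots g_{N+1}|\ge e^{\kappa(\log n)^2}$.

(iii) *Every type occurs.* Fix $i$. Start a trial at the first $t\ge1$ for which $E_t^i$ holds. Start each further trial at the first such time at least $N+2$ steps after the preceding start. By the ergodic theorem, a.s. for large $n$, at least $n/(C\log n)$ trials start before time $n/2$. The probability that this many consecutive trials all fail is at most $\exp(-n^\eta/(C\log n))$, which is summable.

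Thus, a.s. for large $n$, a trial of each type succeeds before time $n$. For $w\in\mathcal W$ we have $w\cdot F=u\cdot F^*$, where $u$ is $w$ with its $a_1$-coordinate deleted and its $b_1$-coordinate multiplied by $\Gamma$. Since $|u|\ge|w|$, (5.6) completes the proof. □

PROOF OF THEOREM 5.1. We have $\hat L_n(\hat\theta_n)\le\hat L_n(\theta_0)=O(n)$ a.s. By (4.1), $\max_{t\le n}|\varepsilon_t(\hat\theta_n)|=O(\sqrt n)$, and also $\max_{t\le n}|Z_t|=O(\sqrt n)$. By Theorem 4.1, $\hat\theta_n\in\mathcal V$ eventually and $m(\hat\theta_n)\to0$. Equation (3.6) and Proposition 5.4 now give

$$|w(\hat\theta_n)|=O\big(\sqrt n\,e^{-\kappa(\log n)^2}\big)\quad\text{a.s.}$$

A slight decrease of $\kappa$ yields (5.1). If $K\subset\{\mu=c=0\}$, the first coordinate of $w(\hat\theta_n)$ equals $-m(\hat\theta_n)$, and the last assertion follows from (3.7). □

REMARK 5.5. By (3.4), the gradient of $\varepsilon_t$ at $\theta_0$ is $-D_t(\theta_0)$. Proposition 5.4 and $v\cdot D_t=1$ show that $\mathbb E|u\cdot D_0(\theta_0)|^s=\infty$ for every $s>0$ and every $u$ not parallel to $v(\theta_0)$. The moment conditions of the usual proof of asymptotic normality are therefore false in this model.

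**6. Optimality of the rate.**

6.1. *The tail of $\bar D_t$.*

PROPOSITION 6.1. *Assume $\theta_0\in\mathcal I$ and* R.1. *Then*

$$\limsup_{x\to\infty}x^{-1/2}\log\mathbb P(\log\bar D_0>x)\le-2\sqrt J .$$

PROOF. Write $\log\bar g_t=\varphi(\mathbf X_t)$. The function $\varphi$ is Lipschitz and bounded below, and $\varphi(x)\le C_0+\log^+|x|$. Put $\gamma=-\mathbb E\varphi(\mathbf X_0)/8>0$. Fix $0<\vartheta<2\sqrt J$ and $\eta\in(0,1)$.

(i) *Domination by a reflected walk.* Iterating (3.1) gives $S_t=A_t\cdots A_{t-k+1}S_{t-k}+B_{t,k}$. By R.1 and independence, $\mathbb E|B_{t,k}|^\alpha<\infty$. For $H\ge1$ let

$$\xi_t=\log\big(\|A_t\cdots A_{t-k+1}\|+|B_{t,k}|/H\big).$$

By dominated convergence we can choose first $k$ and then $H$ so that $-\int_0^\alpha\log\mathbb Ee^{s\xi_0}\,ds>k\vartheta^2/4$. The $\xi_t$ are i.i.d. along each residue class modulo $k$.

Put $Q_t=\sup_{j\ge0}\sum_{i<j}\xi_{t-ik}$. The variables $V_t=\log^+(|S_t|/H)$ satisfy $V_t\le(V_{t-k}+\xi_t)^+$. Iterating and using the negative drift, we get $|S_t|\le He^{Q_t}$.

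Let $R_t=(Q_t-h)^+$. Lemma 2.2, applied to each residue class with $y/k-\gamma$ in place of $y$, shows that for large $h$

$$\mathbb P\Big(\sum_{t=1}^NR_t>\gamma N+y\Big)\le C(N+y)e^{-\vartheta\sqrt y}.\tag{6.1}$$

We take $h$ so large that, in addition, $\zeta_t=(\log^+|Z_t|-h)^+$ has mean at most $\gamma$.

(ii) *The bounded part.* Put $\bar\varphi=\min(\varphi,\,C_0+\log(2H)+h)$. By (3.1),

$$\varphi(\mathbf X_t)\le\bar\varphi(\mathbf X_t)+R_{t-1}+\zeta_t .$$

There is $C_3$ with $|\bar\varphi(x)-\bar\varphi(x')|\le C_3\min(1,|x-x'|)$. Put $h'=h+C_3/\eta$ and $P_t=A_{t-1}\cdots A_{t-l}$, and define

$$\psi_t=\bar\varphi(\mathbf X_t-P_tS_{t-l-1})+C_3\min(1,He^{h'}\|P_t\|)+\zeta_t .$$

This is a function of $Z_{t-l},\dots,Z_t$. Distinguishing the cases $Q_{t-l-1}\le h'$ and $Q_{t-l-1}>h'$, we obtain

$$\varphi(\mathbf X_t)\le\psi_t+R_{t-1}+\eta R_{t-l-1}.\tag{6.2}$$

Since $P_t\to0$ in probability as $l\to\infty$, we can fix $l$ with $\mathbb E\psi_0\le-5\gamma$. The sequence $(\psi_t)$ is $l$-dependent and has a finite exponential moment. Hölder's inequality over the residue classes modulo $l+1$, followed by Chernoff's inequality, gives

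$$\mathbb P\Big(\sum_{t=1}^N\psi_t>\eta x-4\gamma N\Big)\le e^{-(x+N)/C}.$$

(iii) *Conclusion.* Combine this bound with (6.2) and with (6.1) for $y=y_N:=((1-\eta)x+\gamma N)/(1+\eta)$. We get

$$\mathbb P\Big(\sum_{t=1}^N\varphi(\mathbf X_t)>x-\gamma N\Big)\le e^{-(x+N)/C}+C(N+x)e^{-\vartheta\sqrt{y_N}}.$$

For $x\ge1$, the sum of the right-hand side over $N$ is at most $Cx^C\exp\{-\vartheta\sqrt{(1-\eta)x/(1+\eta)}\}$. By stationarity, outside an event of at most this probability,

$$\sum_{i=1}^N\varphi(\mathbf X_{-i})\le x-\gamma N\qquad\text{for all }N .$$

By Lemma 3.1(ii) and Markov's inequality, $|r_{-j}|\le e^{\eta x+\gamma j/2}$ for all $j\ge1$, outside an event of probability $Ce^{-x/C}$. When both statements hold, $\log\bar D_0\le(1+\eta)x+C$. Let $\eta\downarrow0$ and $\vartheta\uparrow2\sqrt J$. □

6.2. *A lower bound for all estimators.* We impose a smoothness condition, which the normal and Student densities satisfy.

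R.3 $|\log f(z)-\log f(z')|\le C(1+|z|)^C|z-z'|$ whenever $|z-z'|\le1$.

A constant estimator is exact at one parameter value, so some exceptional set is unavoidable. As in Le Cam's theorem on superefficiency [10], it is a null set.

THEOREM 6.2. *Fix $f$ satisfying* M.1 *and* R.3, *and fix all coordinates of $\theta_0$ except $\beta=b_1^\circ$. Let $\tilde b_n$ be any measurable function of $X_{-p+1},\dots,X_n$. For Lebesgue almost every $\beta$ such that* M.2, R.1 *and $\theta_0\in\mathcal I$ hold,*

$$\liminf_{n\to\infty}\frac{\log|\tilde b_n-\beta|}{(\log n)^2}\ge-\frac1{4J}\quad\text{a.s.}$$

PROOF. Let $\mathbb Q_\beta$ be the law of the process when $(\mathbf X_0,Z_0)$ has a fixed positive density $q$ and (1.1) is run forward. By Lemma 3.1(iii), the stationary law is absolutely continuous with respect to $\mathbb Q_\beta$. Under $\mathbb Q_\beta$, the vector $(\mathbf X_0,Z_0,X_1,\dots,X_n)$ has density

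$$p_\beta=q(\mathbf X_0,Z_0)\prod_{t=1}^nf(z_t(\beta)),$$

where $z_t(\beta)$ solves (3.3) with initial value $Z_0$.

Fix a rational $\kappa>0$ and put $\rho_n=e^{-\kappa(\log n)^2}$. Consider the events

$$G_n(\beta)=\{p_{\beta'}\ge p_\beta/2\text{ whenever }|\beta'-\beta|\le\rho_n\},\qquad H_n(\beta)=G_n(\beta)\cap\{|\tilde b_n-\beta|\le\rho_n/n^2\}.$$

Let $T$ be a bounded interval and $T'$ its 1-neighbourhood. For $\beta\in T$ we have $p_\beta\le\rho_n^{-1}\int_{T'}p_{\beta'}\,d\beta'$ on $G_n(\beta)$. By Fubini's theorem,

$$\int_T\mathbb Q_\beta(H_n(\beta))\,d\beta\le\frac{2|T'|}{n^2}.$$

Hence, for almost every $\beta$, only finitely many $H_n(\beta)$ occur. This holds a.s. under $\mathbb Q_\beta$, and so also under the stationary law.

Now suppose that $\beta$ satisfies the hypotheses and that $1/(4J)<\kappa'<\kappa$. By Proposition 6.1, the probabilities $\mathbb P(\log\bar D_t>\kappa'(\log t)^2)$ are summable. Thus $\max_{t\le n}\bar D_t\le e^{\kappa'(\log n)^2}$ eventually. By (3.5), $|z_t(\beta')-Z_t|\le\rho_n\bar D_t$ whenever $|\beta'-\beta|\le\rho_n\le\rho$. Condition R.3 then gives, uniformly in these $\beta'$,

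$$|\log p_{\beta'}-\log p_\beta|\le Cn^Ce^{-(\kappa-\kappa')(\log n)^2}\to0\quad\text{a.s.}$$

So $G_n(\beta)$ holds eventually, and consequently $|\tilde b_n-\beta|>\rho_n/n^2$ eventually. Let $\kappa$ decrease to $1/(4J)$ through the rationals. □

Theorems 5.1 and 6.2 together give the exact rate.

COROLLARY 6.3. *Fix $f$, $K$ and all coordinates of $\theta_0$ except $b_1^\circ$. For almost every $b_1^\circ$ such that* M.1–M.3 *and* R.1–R.3 *hold,*

$$\frac{\log|\hat b_{1,n}-b_1^\circ|}{(\log n)^2}\xrightarrow{\text{a.s.}}-\frac1{4J}.$$

**7. The limit distribution of the QMLE.** It remains to treat the direction $v(\theta_0)$ and the noise variance. Put $\bar Z_n=n^{-1}\sum_{t\le n}Z_t$ and $\hat\sigma_n^2=\hat L_n(\hat\theta_n)/n$.

THEOREM 7.1. *Assume* M.1–M.3, R.1 *and* R.2. *Then $\hat\sigma_n^2=n^{-1}\sum_{t\le n}Z_t^2+O_{\mathbb P}(n^{-2/3})$. If $\theta_0$ is an interior point of $K$ in $\mathbb R^{2p+2}$, then*

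$$\hat\theta_n-\theta_0=\bar Z_n\,v(\theta_0)+O_{\mathbb P}(n^{-2/3}),$$

*and hence*

$$\sqrt n(\hat\theta_n-\theta_0)\xrightarrow{d}\mathcal N\big(0,\ \sigma^2v(\theta_0)v(\theta_0)^T\big).$$

PROOF. Proposition 6.1 implies $\mathbb E\log^+\bar D_0<\infty$. By Proposition 3.2 and the summability fact in Section 2.2, $\sup_n\|\hat L_n-L_n\|_{\mathcal U}<\infty$ a.s.

Let $\mathcal T$ be the set of $t\le n$ with $\log\bar D_t>(\log n)^2/(8J)$. Since $1/\sqrt2>2/3$, Proposition 6.1 gives $\mathbb E|\mathcal T|\le n^{1/3}$ for large $n$. The event $\{t\in\mathcal T\}$ belongs to $\mathcal F_{t-1}$. Therefore

$$\sum_{t\in\mathcal T}Z_t^2=O_{\mathbb P}(n^{1/3}),\qquad\sum_{t\notin\mathcal T}Z_t=O_{\mathbb P}(\sqrt n),$$

where all sums run over $t\le n$.

Write $\hat m=m(\hat\theta_n)$. By (3.6) and Theorem 5.1, a.s. for large $n$,

$$|\varepsilon_t(\hat\theta_n)-(Z_t-\hat m)|\le n^{-2}\qquad\text{for all }t\notin\mathcal T.\tag{7.1}$$

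Minimizing $\sum_{t\notin\mathcal T}(Z_t-m)^2$ over $m$, we deduce that

$$\sum_{t\notin\mathcal T}\varepsilon_t(\hat\theta_n)^2\ge\sum_{t\notin\mathcal T}Z_t^2-O_{\mathbb P}(1).$$

On the other hand, $L_n(\hat\theta_n)\le\sum_tZ_t^2+O(1)$. These two bounds prove the assertion about $\hat\sigma_n^2$. They also give $\sum_{t\in\mathcal T}\varepsilon_t(\hat\theta_n)^2=O_{\mathbb P}(n^{1/3})$. By the Cauchy–Schwarz inequality,

$$\sum_{t\in\mathcal T}\big(|\varepsilon_t(\hat\theta_n)|+|Z_t|\big)=O_{\mathbb P}(n^{1/3}).\tag{7.2}$$

From (3.3) we have the identity $\hat\varepsilon_t(\theta+uv(\theta))=\hat\varepsilon_t(\theta)-u(1-g_0(\theta)\cdots g_{t-1}(\theta))$. If $\theta_0$ is interior, the first-order condition in $u$ gives, eventually,

$$\sum_t\hat\varepsilon_t(\hat\theta_n)=\sum_t\hat\varepsilon_t(\hat\theta_n)\,g_0(\hat\theta_n)\cdots g_{t-1}(\hat\theta_n).$$

The right-hand side is a.s. bounded, again by Section 2.2. So $\sum_t\varepsilon_t(\hat\theta_n)=O(1)$. Together with (7.1) and (7.2), this yields $(n-|\mathcal T|)\hat m=n\bar Z_n+O_{\mathbb P}(n^{1/3})$. Thus $\hat m=\bar Z_n+O_{\mathbb P}(n^{-2/3})$. Now use (3.7), Theorem 5.1 and the central limit theorem. □

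**8. An example and open cases.** Let $X_t=b^\circ X_{t-1}Z_{t-1}+Z_t$ with standard normal noise and $b^\circ=1/2$. Then $\mathbb EX_0^2=2$. By Jensen's inequality, M.3 holds when $b$ ranges over a compact subset of $(-1/\sqrt2,1/\sqrt2)$ containing $b^\circ$ and the other parameters are fixed at zero. All other conditions hold as well, with

$$\Lambda(s)=\log\Gamma\Big(\frac{s+1}2\Big)-\frac s2\log2-\frac12\log\pi .$$

Numerically, $\alpha$ is about 10 and $J$ about 11. The leading term $(\log n)^2/(4J)$ therefore exceeds $\frac12\log n$ only for very large $n$. Our results are asymptotic, and they concern the global minimizer, which a numerical search may miss.

We have not treated models with $b_1^\circ=0$, such as the one in [11], models with several lags of the noise, or bounded noise. For the rapidly converging coordinates we have determined the logarithmic size of the error, but not a limit law on a finer scale.

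## REFERENCES

[1] BASRAK, B., DAVIS, R. A. and MIKOSCH, T. (1999). The sample ACF of a simple bilinear process. *Stochastic Process. Appl.* **83** 1–14.

[2] BOROVKOV, A. A., BOXMA, O. J. and PALMOWSKI, Z. (2003). On the integral of the workload process of the single server queue. *J. Appl. Probab.* **40** 200–225.

[3] BOUGEROL, P. (1993). Kalman filtering with random coefficients and contractions. *SIAM J. Control Optim.* **31** 942–959.

[4] BRUNNER, A. D. and HESS, G. D. (1995). Potential problems in estimating bilinear time-series models. *J. Econom. Dynam. Control* **19** 663–681.

[5] DUFFY, K. R. and MEYN, S. P. (2014). Large deviation asymptotics for busy periods. *Stoch. Syst.* **4** 300–319.

[6] GRAHN, T. (1995). A conditional least squares approach to bilinear time series estimation. *J. Time Ser. Anal.* **16** 509–529.

[7] GRANGER, C. W. J. and ANDERSEN, A. P. (1978). *An Introduction to Bilinear Time Series Models.* Vandenhoeck & Ruprecht, Göttingen.

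[8] GUÉGAN, D. and PHAM, D. T. (1989). A note on the estimation of the parameters of the diagonal bilinear model by the method of least squares. *Scand. J. Statist.* **16** 129–136.

[9] KIM, W. K., BILLARD, L. and BASAWA, I. V. (1990). Estimation for the first-order diagonal bilinear time series model. *J. Time Ser. Anal.* **11** 215–229.

[10] LE CAM, L. (1953). On some asymptotic properties of maximum likelihood estimates and related Bayes' estimates. *Univ. California Publ. Statist.* **1** 277–330.

[11] LING, S., PENG, L. and ZHU, F. (2015). Inference for a special bilinear time-series model. *J. Time Ser. Anal.* **36** 61–66.

[12] NAGAEV, A. V. (1969). Integral limit theorems taking large deviations into account when Cramér's condition does not hold. I. *Theory Probab. Appl.* **14** 51–64.

[13] PERFILEV, E. and WACHTEL, V. (2018). Local asymptotics for the area under the random walk excursion. *Adv. in Appl. Probab.* **50** 600–620.

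[14] PHAM, T. D. and TRAN, L. T. (1981). On the first-order bilinear time series model. *J. Appl. Probab.* **18** 617–627.

[15] QUINN, B. G. (1982). Stationarity and invertibility of simple bilinear models. *Stochastic Process. Appl.* **12** 225–230.

[16] STRAUMANN, D. and MIKOSCH, T. (2006). Quasi-maximum-likelihood estimation in conditionally heteroscedastic time series: A stochastic recurrence equations approach. *Ann. Statist.* **34** 2449–2495.

[17] SUBBA RAO, T. (1981). On the theory of bilinear time series models. *J. Roy. Statist. Soc. Ser. B* **43** 244–255.

[18] WINTENBERGER, O. (2013). Continuous invertibility and stable QML estimation of the EGARCH(1,1) model. *Scand. J. Stat.* **40** 846–867.
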